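\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[textwidth=17cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\renewcommand{\div}{\operatorname{div}}

\title[Schauder estimates via one test function]{Dirichlet boundaries of higher codimension: Schauder estimates via one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fioravanti's $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates for the problem
\[
\begin{cases}
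-\div(|y|^aA\D u)=|y|^af+\div(|y|^aF),\\
u=\psi\quad\text{on }\Sigma_0=\{y=0\},
\end{cases}
\]
where $(x,y)\in\R^{d-n}\times\R^n$, $2\le n\le d$ and $a+n\in(0,2)$. One test function gives a linear differential inequality for a weighted $L^2$ norm of the solution. Integrating it yields the decay at $\Sigma_0$, and the classical interior estimates do the rest. No approximating problem, blow-up or weighted De Giorgi iteration is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le n\le d$ and a real number $a$ with $a+n\in(0,2)$. We write $z=(x,y)\in\R^{d-n}\times\R^n$ and $\Sigma_0:=\{y=0\}$. This paper concerns the regularity up to $\Sigma_0$ of weak solutions (see Definition \ref{def:weak}) of
\begin{equation}\label{eq:1}
\begin{cases}
-\div(|y|^aA\D u)=|y|^af+\div(|y|^aF),&\text{in }B_1\setminus\Sigma_0,\\
u=\psi,&\text{on }\Sigma_0\cap B_1.
\end{cases}
\end{equation}
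The matrix $A$ is symmetric and, for some constants $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le A(z)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }z\in B_1,\ \xi\in\R^d.
\end{equation}
If $n=d$, the variable $x$ is absent, $\Sigma_0=\{0\}$ and $\psi=0$. The regularity is limited by the exponent
\[
s:=2-a-n\in(0,2),
\]
because $|y|^s$ solves \eqref{eq:1} with $A=I$ and zero data.

H\"older continuity with an unspecified exponent goes back to the theory of Muckenhoupt weights of Fabes, Kenig and Serapioni \cite{FKS82}. David, Feneuil and Mayboroda \cite{DFM21} built an elliptic theory for boundaries of higher codimension, whose model is the case $a+n=1$. In codimension one, Schauder estimates for power weights were obtained by Sire, Terracini and Vita \cite{STV21}. For problem \eqref{eq:1}, estimates of every order below $s$ are due to Fioravanti \cite{Fio}. Cora, Fioravanti and Vita treated the conormal problem in \cite{CFV25a}. From it they derived in \cite[Section 5]{CFV25b} the regularity of $u/|y|^s$ when $A=I$ and the data vanish.

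\subsection*{Main results}

We give a new proof of the two main results of \cite{Fio}, Theorems 1.2 and 1.3 there. All references to \cite{Fio} are to its arXiv version of December 2024.

\begin{teo}\label{teo:0}
Let $2\le n\le d$, $a+n\in(0,2)$, $p>d/2$, $q>d$ and
\[
\alpha\in(0,2-a-n)\cap(0,2-d/p]\cap(0,1-d/q]\cap(0,1).
\]
Assume that $A$ is continuous and satisfies \eqref{eq:ell}, and let $\omega$ be a modulus of continuity of $A$ in $B_{3/4}$. If $f\in L^{p,a}(B_1)$, $F\in L^{q,a}(B_1)^d$ and $\psi\in C^{0,1}(\Sigma_0\cap B_1)$, then every weak solution $u$ of \eqref{eq:1} belongs to $C^{0,\alpha}(B_{1/2})$, and
\begin{equation}\label{eq:c0}
\|u\|_{C^{0,\alpha}(B_{1/2})}\le c\big(\|u\|_{L^{2,a}(B_1)}+\|f\|_{L^{p,a}(B_1)}+\|F\|_{L^{q,a}(B_1)}+\|\psi\|_{C^{0,1}(\Sigma_0\cap B_1)}\big),
\end{equation}
with $c=c(d,n,a,\lambda,\Lambda,p,q,\alpha,\omega)$.
\end{teo}

In \cite[Theorem 1.2]{Fio} the dependence of $c$ on $A$ is recorded through $\lambda$, $\Lambda$ and a bound for $\|A\|_{C^0}$. That bound has to be understood as including a modulus of continuity, as it does in \cite[Theorem 1.1]{CFV25a}. Remark \ref{R:modulus} shows that the estimate is false otherwise.

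\begin{teo}\label{teo:1}
Let $2\le n\le d$, $a+n\in(0,1)$, $p>d$ and
\[
\alpha\in(0,1-a-n)\cap(0,1-d/p].
\]
Assume that $A$ satisfies \eqref{eq:ell} and $\|A\|_{C^{0,\alpha}(B_1)}\le L$. If $f\in L^{p,a}(B_1)$, $F\in C^{0,\alpha}(B_1)^d$ and $\psi\in C^{1,\alpha}(\Sigma_0\cap B_1)$, then every weak solution $u$ of \eqref{eq:1} belongs to $C^{1,\alpha}(B_{1/2})$, and
\begin{equation}\label{eq:c1}
\|u\|_{C^{1,\alpha}(B_{1/2})}\le c\big(\|u\|_{L^{2,a}(B_1)}+\|f\|_{L^{p,a}(B_1)}+\|F\|_{C^{0,\alpha}(B_1)}+\|\psi\|_{C^{1,\alpha}(\Sigma_0\cap B_1)}\big),
\end{equation}
with $c=c(d,n,a,\lambda,\Lambda,p,\alpha,L)$. Moreover, on $\Sigma_0\cap B_{1/2}$,
\begin{equation}\label{eq:BC}
\D_xu=\D_x\psi,\qquad (A\D u+F)\cdot e_{y_i}=0\quad\text{for }i=1,\dots,n.
\end{equation}
\end{teo}

The proof in \cite{Fio}, the only one we know of, removes the tube $\Sigma_\e:=\{|y|\le\e\}$ from the domain and establishes estimates uniform in $\e$. It uses a weighted De Giorgi iteration, a Liouville theorem and three blow-up arguments. The gradient estimate also requires a second approximation, by mollification. Perforation and blow-up are used again in \cite{CFV25a} and, for magnetic operators, in \cite{SV26}.

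We work with the solution itself. Suppose that $\psi=0$, put $\eta:=(r^2-A(0)^{-1}z\cdot z)_+$, and test the equation with $\eta^2u$. Together with a sharp Poincar\'e inequality, this gives
\[
rH'(r)\ge(d+a+2+2s)H(r)-\text{error terms},\qquad H(r):=\int|y|^a\eta u^2\,dz.
\]
Integration shows that $u$ vanishes at the origin, in the $L^2$ sense, to any order $\beta<s$ that the data allow. The same holds at the other points of $\Sigma_0$. Since the weight is harmless on balls whose radius is half their distance from $\Sigma_0$, interior estimates on these balls finish the proof. Theorem \ref{teo:0} is the case $\beta=\alpha$. Theorem \ref{teo:1} is the case $\beta=1+\alpha$, after subtracting the linear function dictated by \eqref{eq:BC}.

Several ingredients are borrowed. The explicit solution $h$ of Lemma \ref{lem:key}, and the Picone argument that turns it into a sharp inequality, appear for $n=d$ in \cite[Lemma 3.1]{Fio}, following \cite{STV21}. There the inequality involves a boundary integral and serves to prove the Liouville theorem. Weights of the form $(r^2-|z|^2)^k$ were introduced into Almgren's frequency function by Kukavica \cite{Kuk00}. Reading off a sharp H\"older exponent from a differential inequality is an old idea, see \cite{PS72}, and the passage from boundary decay to H\"older norms is standard. Our observation is that, with the weight $\eta$, the inequality holds for all $n\le d$ and absorbs the errors caused by variable coefficients and by the data. This is what makes the blow-up unnecessary.

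The Liouville theorem \cite[Theorem 1.4]{Fio} is not needed here, but it is an immediate by-product.

\begin{teo}\label{teo:liouville}
Let $2\le n\le d$, $a+n\in(0,2)$, $\e\ge0$, and let $A$ be a constant symmetric matrix satisfying \eqref{eq:ell}. If $u$ is an entire solution of $\div(|y|^aA\D u)=0$ in $\R^d\setminus\Sigma_\e$ vanishing on $\partial\Sigma_\e$, and $|u(z)|\le c(1+|z|^\gamma)$ for some $\gamma\in(0,2-a-n)$, then $u\equiv0$.
\end{teo}

\subsection*{Structure of the paper}

Section \ref{s:setting} contains the definitions, two elementary inequalities and the classical interior estimates. In Section \ref{s:decay} we prove Theorem \ref{teo:liouville} and the decay estimate. Theorems \ref{teo:0} and \ref{teo:1} are deduced in Sections \ref{s:holder} and \ref{s:schauder}. Their extension to curved manifolds is a change of variables, carried out in \cite[Section 6]{Fio}, and we do not repeat it.

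\section{Functional setting and preliminary results}\label{s:setting}

\subsection{Weighted Sobolev spaces}

Set $d\mu:=|y|^a\,dz$, $L^{p,a}:=L^p(\mu)$ and $N:=d+a$. Since $-n<a<0$, we have
\[
0<N<d,\qquad \mu(B_r)=\mu(B_1)\,r^N,\qquad |y|^a\ge1\ \text{ in }B_1 .
\]
The letter $c$ denotes constants that depend only on the parameters of the statement being proved.

The space $H^{1,a}(B_R)\subset H^1(B_R)$ is the completion of $C^\infty(\overline{B_R})$ for the norm $(\int_{B_R}(v^2+|\D v|^2)\,d\mu)^{1/2}$. We denote by $\tilde H^{1,a}(B_R)$ the closure of $C_c^\infty(\overline{B_R}\setminus\Sigma_0)$, and by $H^{1,a}_0(B_R)$ the closure of $C_c^\infty(B_R\setminus\Sigma_0)$. The trace is the continuous extension $H^{1,a}(B_1)\to L^2(\Sigma_0\cap B_1)$ of the restriction of smooth functions \cite{Nek93}. By mollification, a Lipschitz function belongs to $H^{1,a}(B_1)$ and its trace is its restriction. Likewise, $\eta v\in H_0^{1,a}(B_R)$ whenever $v\in\tilde H^{1,a}(B_R)$ and $\eta$ is Lipschitz with compact support in $B_R$.

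The following facts are known (compare \cite[Proposition 2.2]{Fio}). We include the proofs.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[i)] If $v\in H^{1,a}(B_1)$ has zero trace, then $v\in\tilde H^{1,a}(B_1)$ and
\begin{equation}\label{eq:hardy}
\int_{B_1}\frac{v^2}{|y|^2}\,d\mu\le\frac4{s^2}\int_{B_1}|\D v|^2\,d\mu.
\end{equation}
\item[ii)] If $p>d/2$, $r>0$ and $\phi\in H_0^{1,a}(B_r)$, then
\begin{equation}\label{eq:sobolev}
\|\phi\|_{L^{p',a}(B_r)}\le c\,r^{1+N/2-N/p}\,\|\D\phi\|_{L^{2,a}(B_r)}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
i) Let $\phi_j\in C^\infty(\overline{B_1})$ converge to $v$ in $H^{1,a}(B_1)$. Along a subsequence, $\phi_j\to v$ a.e.\ and $\phi_j(x,0)\to0$ for a.e.\ $x$. Apply Hardy's inequality
\[
\int_0^Rt^{-1-s}|g(t)-g(0)|^2\,dt\le\frac4{s^2}\int_0^Rt^{1-s}|g'(t)|^2\,dt
\]
to $g(t)=\phi_j(x,t\theta)$, and integrate in $x$ and $\theta\in\mathbb S^{n-1}$. As $1-s=a+n-1$, this gives \eqref{eq:hardy} for $\phi_j-\phi_j(x,0)$ on the left and $\D\phi_j$ on the right. Fatou's lemma gives \eqref{eq:hardy} for $v$.

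Now let $\chi_\e(y)$ be a smooth cut-off, equal to $0$ for $|y|\le\e$ and to $1$ for $|y|\ge2\e$, with $|\D\chi_\e|\le c/|y|$. Then $\chi_\e v=\lim_j\chi_\e\phi_j\in\tilde H^{1,a}(B_1)$. By \eqref{eq:hardy} and dominated convergence, $\chi_\e v\to v$ in $H^{1,a}(B_1)$.

ii) By scaling and density we may take $r=1$ and $\phi\in C_c^\infty(B_1\setminus\Sigma_0)$. Let $\nu:=\max\{2,p'\}$. Then $H_0^1(B_1)\subset L^\nu(B_1)$ because $p>d/2$, and $|y|^a\le|y|^{a\nu/2}$ in $B_1$. Hence, using \eqref{eq:hardy} in the last step,
\[
\|\phi\|_{L^{p',a}}\le c\|\phi\|_{L^{\nu,a}}\le c\||y|^{a/2}\phi\|_{L^\nu}\le c\|\D(|y|^{a/2}\phi)\|_{L^2}\le c\|\D\phi\|_{L^{2,a}}.\qedhere
\]
\end{proof}

\subsection{Weak solutions}

\begin{defi}\label{def:weak}
Let $f\in L^{p,a}(B_1)$ with $p>d/2$, and $F\in L^{2,a}(B_1)^d$. A weak solution of \eqref{eq:1} is a function $u\in H^{1,a}(B_1)$ with trace $\psi$ such that
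\begin{equation}\label{eq:weak}
\int A\D u\cdot\D\phi\,d\mu=\int(f\phi-F\cdot\D\phi)\,d\mu\qquad\text{for all }\phi\in C_c^\infty(B_1\setminus\Sigma_0).
\end{equation}
An entire solution, as in Theorem \ref{teo:liouville}, is a function which, extended by zero to $\Sigma_\e$, lies in the closure of $C_c^\infty(\overline{B_R}\setminus\Sigma_\e)$ in $H^{1,a}(B_R)$ for every $R$, and satisfies $\int A\D u\cdot\D\phi\,d\mu=0$ for all $\phi\in C_c^\infty(\R^d\setminus\Sigma_\e)$.
\end{defi}

By \eqref{eq:sobolev}, the identity \eqref{eq:weak} extends to all $\phi\in H_0^{1,a}(B_1)$.

\begin{oss}\label{R:subtract}
If $\ell$ is Lipschitz, then $u-\ell$ solves \eqref{eq:1} with $F+A\D\ell$ in place of $F$ and $\psi-\ell|_{\Sigma_0}$ in place of $\psi$. Also, \eqref{eq:weak} does not change if we add to $F$ a constant vector with zero $y$-component, because the weight does not depend on $x$.
\end{oss}

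\subsection{Interior estimates}

The only regularity result that we quote is the following one, in which no weight appears.

\begin{teo}\label{teo:interior}
Let $\mathcal A$ be a bounded, symmetric, uniformly elliptic matrix in $B_{1/2}$, let $\alpha\in(0,1)$, and let $V\in H^1(B_{1/2})$ be a weak solution of $-\div(\mathcal A\D V)=g+\div G$.
\begin{itemize}
\item[i)] If $\mathcal A$ is uniformly continuous and $\alpha\le\min\{2-d/p,1-d/q\}$, then
\[
\|V\|_{C^{0,\alpha}(B_{1/4})}\le c\big(\|V\|_{L^2(B_{1/2})}+\|g\|_{L^p(B_{1/2})}+\|G\|_{L^q(B_{1/2})}\big).
\]
\item[ii)] If $\mathcal A\in C^{0,\alpha}(B_{1/2})$ and $\alpha\le1-d/p$, then
\[
\|V\|_{C^{1,\alpha}(B_{1/4})}\le c\big(\|V\|_{L^2(B_{1/2})}+\|g\|_{L^p(B_{1/2})}+\|G\|_{C^{0,\alpha}(B_{1/2})}\big).
\]
\end{itemize}
The constants depend on $d$, the exponents, the ellipticity constants, and the modulus of continuity of $\mathcal A$ in {\rm i)} or its $C^{0,\alpha}$ norm in {\rm ii)}.
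\end{teo}

For $g=0$ these are the Morrey and Schauder estimates of \cite[Chapter 5]{GM12}. In general one may assume $p<\infty$ and add to $G$ the gradient of the Newtonian potential of $g$. This gradient lies in $W^{1,p}$ by \cite[Theorem 9.9]{GT01}, hence in $L^{d/(1-\alpha)}$ in case i) and in $C^{0,\alpha}$ in case ii).

\section{Liouville theorem and decay estimate}\label{s:decay}

Let $\bar A$ be a constant symmetric matrix satisfying \eqref{eq:ell}. For $r>0$ define
\[
\eta(z):=(r^2-\bar A^{-1}z\cdot z)_+,\qquad E_r:=\{\eta>0\},\qquad\kappa:=2\sqrt\Lambda.
\]
Then $\overline{E_r}\subset B_{\kappa r}$, and in $E_r$ we have
\begin{equation}\label{eq:eta}
\eta\le r^2,\qquad\bar A\D\eta=-2z,\qquad|\D\eta|\le cr.
\end{equation}
Given $v\in\tilde H^{1,a}(B_R)$ and $\kappa r\le R$, set
\[
H(r):=\int\eta v^2\,d\mu,\qquad D(r):=\int\eta^2\bar A\D v\cdot\D v\,d\mu.
\]
The function $H$ is of class $C^1$, with $H'(r)=2r\int_{E_r}v^2\,d\mu$. The next lemma does not require $v$ to solve any equation.

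\begin{lem}\label{lem:key}
If $v\in\tilde H^{1,a}(B_R)$ and $0<\kappa r\le R$, then
\begin{gather}
D(r)\ge4sH(r),\label{eq:poincare}\\
\int\bar A\D v\cdot\D(\eta^2v)\,d\mu=D(r)+2(N+2)H(r)-2rH'(r).\label{eq:identity}
\end{gather}
\end{lem}

\begin{proof}
For fixed $r$, all terms are continuous in $H^{1,a}(B_R)$, so we may take $v\in C_c^\infty(\overline{B_R}\setminus\Sigma_0)$. Let $\bar A_2$ and $\bar A_3$ be the upper right $(d-n)\times n$ block and the lower right $n\times n$ block of $\bar A$, and put
\[
h(z):=(\bar A_3^{-1}y\cdot y)^{s/2}.
\]
Then $z\cdot\D h=sh$ and $|y|^a\bar A\D h=k(y)\,(\bar A_2\bar A_3^{-1}y,\;y)$, where $k$ is homogeneous of degree $a+s-2=-n$. Therefore
\[
\div(|y|^a\bar A\D h)=y\cdot\D_y k+nk=0\qquad\text{outside }\Sigma_0.
\]
Expanding $\bar A\xi\cdot\xi\ge0$ with $\xi=\D v-(v/h)\D h$ gives $\bar A\D v\cdot\D v\ge\bar A\D h\cdot\D(v^2/h)$. Integrating by parts and using \eqref{eq:eta}, we obtain
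\[
D(r)\ge\int\eta^2\bar A\D h\cdot\D\Big(\frac{v^2}h\Big)d\mu=-\int\frac{v^2}h\,\D h\cdot\bar A\D(\eta^2)\,d\mu=4\int\eta v^2\,\frac{z\cdot\D h}h\,d\mu=4sH(r).
\]
For \eqref{eq:identity}, note that $\div(|y|^a\eta z)=|y|^a((N+2)\eta-2r^2)$ in $E_r\setminus\Sigma_0$. By \eqref{eq:eta},
\[
\int\bar A\D v\cdot\D(\eta^2v)\,d\mu-D(r)=-2\int\eta\,z\cdot\D(v^2)\,d\mu=2\int_{E_r}\big((N+2)\eta-2r^2\big)v^2\,d\mu,
\]
and the last expression equals $2(N+2)H(r)-2rH'(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:liouville}]
Take $\bar A=A$ and $v=u$. Since $\eta^2u$ is an admissible test function, the left side of \eqref{eq:identity} vanishes. By \eqref{eq:poincare}, $rH'\ge(N+2+2s)H$, so $r^{-(N+2+2s)}H(r)$ is nondecreasing. It tends to $0$ at infinity, because $H(r)\le cr^{N+2+2\gamma}$ for $r\ge1$ and $\gamma<s$. Hence $H\equiv0$.
\end{proof}

We now repeat this computation with variable coefficients and nonzero data.

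\begin{pro}\label{P:decay}
Let $p>d/2$ and $\beta\in(0,s)\cap(0,2-d/p]$. Let $A$ satisfy \eqref{eq:ell} and have modulus of continuity $\omega$ in $B_{3/4}$. Let $v$ be a weak solution of \eqref{eq:1} with $\psi=0$, and let $\bar z\in\Sigma_0\cap B_{1/2}$. Assume that
\begin{equation}\label{eq:data}
\|v\|_{L^{2,a}(B_1)}+\|f\|_{L^{p,a}(B_1)}\le K,\qquad\|F\|_{L^{2,a}(B_\rho(\bar z))}\le K\rho^{N/2+\beta-1}\quad\text{for }0<\rho\le1/4.
\end{equation}
Then, with $c=c(d,n,a,\lambda,\Lambda,p,\beta,\omega)$,
\begin{equation}\label{eq:decay}
\|v\|_{L^{2,a}(B_1\cap B_\rho(\bar z))}\le cK\rho^{N/2+\beta}\qquad\text{for all }\rho>0.
\end{equation}
\end{pro}

\begin{proof}
We may assume $K=1$. After a translation in $x$, the point $\bar z$ is the origin, the equation holds in $B_{1/4}\setminus\Sigma_0$, and $v\in\tilde H^{1,a}(B_{1/4})$ by Lemma \ref{lem:basic}. Take $\bar A:=A(\bar z)$ and $\kappa r\le1/4$, and set
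\[
m:=N+2+2\beta,\qquad Q:=D(r)+rH'(r).
\]

\smallskip\noindent\emph{Step 1. Testing the equation.}
By \eqref{eq:weak} with $\phi=\eta^2v$ and by \eqref{eq:identity},
\[
D+2(N+2)H-2rH'=\int\Big((\bar A-A)\D v\cdot\D(\eta^2v)-F\cdot\D(\eta^2v)+f\eta^2v\Big)d\mu=:\mathrm I+\mathrm{II}+\mathrm{III}.
\]
We have $\D(\eta^2v)=\eta(\eta\D v+2v\D\eta)$. Moreover, \eqref{eq:eta} and the formula for $H'$ give
\[
\int\big(\eta^2|\D v|^2+v^2|\D\eta|^2\big)\,d\mu\le cQ.
\]
So the Cauchy--Schwarz inequality, \eqref{eq:data}, and \eqref{eq:sobolev} for $\eta v\in H_0^{1,a}(B_{\kappa r})$ yield
\begin{align*}
|\mathrm I|&\le c\,\omega(\kappa r)\,Q,\\
|\mathrm{II}|&\le c\,r^2\|F\|_{L^{2,a}(B_{\kappa r})}\,Q^{1/2}\le c\,r^{m/2}Q^{1/2},\\
|\mathrm{III}|&\le r^2\|\eta v\|_{L^{p',a}(B_{\kappa r})}\le c\,r^{3+N/2-N/p}Q^{1/2}\le c\,r^{m/2}Q^{1/2}.
\end{align*}
The last inequality uses $\beta\le2-d/p\le2-N/p$.

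\smallskip\noindent\emph{Step 2. The differential inequality.}
Since $N+2+2s>m$, we can fix $\tau\in(0,1)$ so small that
\[
\sigma:=\frac{2(N+2)+4s(1-\tau)}{2+\tau}>m.
\]
Then choose $r_0\le1/(4\kappa)$, depending on $\tau$ and $\omega$, so that $|\mathrm I|\le\tau Q/2$ for $r\le r_0$. By Young's inequality, $|\mathrm I|+|\mathrm{II}|+|\mathrm{III}|\le\tau Q+cr^m$, and so
\[
(1-\tau)D+2(N+2)H\le(2+\tau)rH'+cr^m.
\]
Inserting \eqref{eq:poincare}, we find $rH'\ge\sigma H-cr^m$. That is, $(r^{-\sigma}H)'\ge-cr^{m-\sigma-1}$ in $(0,r_0]$. Integrating from $r$ to $r_0$ and using $H(r_0)\le r_0^2$, we get
\[
H(r)\le\Big(\frac r{r_0}\Big)^\sigma H(r_0)+\frac{c\,r^m}{\sigma-m}\le c\,r^m.
\]
Since $\eta\ge3r^2/4$ in $B_{\sqrt\lambda\,r/2}$, this proves \eqref{eq:decay} for $\rho\le\sqrt\lambda\,r_0/2$. For larger $\rho$, \eqref{eq:decay} follows from $\|v\|_{L^{2,a}(B_1)}\le1$.
\end{proof}

\section{H\"older estimates for weak solutions}\label{s:holder}

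Two routine lemmas turn \eqref{eq:decay} into regularity. Both are used again in Section \ref{s:schauder}. For a point $z_0=(x_0,y_0)\in B_{1/2}\setminus\Sigma_0$ we write
\[
\delta:=|y_0|,\qquad\bar z:=(x_0,0),\qquad\phi^*(\zeta):=\phi(z_0+\delta\zeta)\quad\text{for }\zeta\in B_{1/2},
\]
where $\phi$ is any function in $B_1$. The rescaled weight $W:=\delta^{-a}(|y|^a)^*$ takes values in $[(3/2)^a,(1/2)^a]$, and $|\D W|\le c(a)$. Since $\delta<1$, the ellipticity constants and the modulus of continuity (or the $C^{0,\alpha}$ norm) of $WA^*$ are controlled by those of $A$, uniformly in $z_0$.

\begin{lem}\label{lem:rescale}
Suppose that the assumptions of Proposition \ref{P:decay} hold at $\bar z=(x_0,0)$. Then $V:=\delta^{-\beta}v^*$ solves
\[
-\div(WA^*\D V)=g+\div G\quad\text{in }B_{1/2},\qquad g:=\delta^{2-\beta}Wf^*,\quad G:=\delta^{1-\beta}WF^*,
\]
and $\|V\|_{L^2(B_{1/2})}+\|g\|_{L^p(B_{1/2})}\le cK$.
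\end{lem}

\begin{proof}
The equation is a change of variables in \eqref{eq:weak}. The ball $B_{\delta/2}(z_0)$ is contained in $B_{3/4}\cap B_{2\delta}(\bar z)$, and $|y|^a$ is comparable to $\delta^a$ on it. By \eqref{eq:decay},
\[
\|V\|^2_{L^2(B_{1/2})}\le c\,\delta^{-2\beta-d-a}\int_{B_1\cap B_{2\delta}(\bar z)}v^2\,d\mu\le cK^2.
\]
Finally, $\|g\|_{L^p(B_{1/2})}\le c\,\delta^{2-\beta-d/p}\|f\|_{L^p(B_1)}\le cK$, because $\beta\le2-d/p$ and $|y|^a\ge1$.
\end{proof}

\begin{lem}\label{lem:patch}
Let $\alpha\in(0,1)$, and let $\Psi$ be a scalar or vector function in $B_{1/2}\setminus\Sigma_0$ such that, for every $z=(x,y)$ in this set,
\[
|\Psi(z)|\le K|y|^\alpha,\qquad[\Psi]_{C^{0,\alpha}(B_{1/2}\cap B_{|y|/4}(z))}\le K.
\]
Then $\Psi$, extended by zero on $\Sigma_0$, satisfies $\|\Psi\|_{C^{0,\alpha}(B_{1/2})}\le9K$.
\end{lem}

\begin{proof}
Clearly $|\Psi|\le K$. Let $z,z'\in B_{1/2}$ with $|y'|\le|y|$. If $|z-z'|<|y|/4$, the second assumption applies. Otherwise $|\Psi(z)-\Psi(z')|\le2K|y|^\alpha\le8K|z-z'|^\alpha$.
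\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:0}]
Regard $\psi$ as a function in $B_1$ that does not depend on $y$. By Remark \ref{R:subtract} with $\ell=\psi$, we may assume $\psi=0$. By linearity, we may also assume that the sum of the norms on the right of \eqref{eq:c0} is at most $1$.

Fix $z_0\in B_{1/2}\setminus\Sigma_0$. Since $N/q\le d/q\le1-\alpha$, H\"older's inequality gives
\[
\|F\|_{L^{2,a}(B_\rho(\bar z))}\le c\rho^{N/2-N/q}\le c\rho^{N/2+\alpha-1}\qquad\text{for }\rho\le1/4.
\]
Hence Lemma \ref{lem:rescale} applies with $v=u$, $\beta=\alpha$ and $K=c$. In addition,
\[
\|G\|_{L^q(B_{1/2})}\le c\,\delta^{1-\alpha-d/q}\|F\|_{L^q(B_1)}\le c.
\]
By Theorem \ref{teo:interior} i), $\|V\|_{C^{0,\alpha}(B_{1/4})}\le c$. In the original variables,
\[
|u(z_0)|\le c\,\delta^\alpha,\qquad[u]_{C^{0,\alpha}(B_{\delta/4}(z_0))}\le c.
\]
Lemma \ref{lem:patch} with $\Psi=u$ concludes the proof.
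\end{proof}

\begin{oss}\label{R:modulus}
The constant in \eqref{eq:c0} cannot be independent of $\omega$, for reasons unrelated to $\Sigma_0$. Take $d=n=2$, $a=-1$, $p=q=4$ and $\alpha=1/2$. In polar coordinates $(\rho,\theta)$ centred at a point $z_0\in B_{1/2}\setminus\{0\}$, Meyers' function $U=\rho^{1/4}\cos\theta$ solves $\div(M\D U)=0$, where $M=e_\rho\otimes e_\rho+\frac1{16}e_\theta\otimes e_\theta$ \cite{Mey63}. Let $\Omega\Subset B_{1/2}\setminus\{0\}$ be a disc centred at $z_0$, and set $A=|y|^{-a}M$ in $\Omega$ and $A=I$ elsewhere. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $z_0$, then $u=\chi U$ solves \eqref{eq:1} with $f$ bounded, $F=0$ and $\psi=0$.

The mollifications $A_j$ of $A$ are continuous and have the same ellipticity constants. The solutions $u_j\in H_0^{1,a}(B_1)$ with matrix $A_j$ and the same $f$ converge to $u$ in $H^{1,a}(B_1)$, since $\lambda\|\D(u_j-u)\|_{L^{2,a}}\le\|(A-A_j)\D u\|_{L^{2,a}}\to0$. A constant independent of $\omega$ would give $u\in C^{0,1/2}(B_{1/2})$, which is false.
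\end{oss}

\section{Schauder estimates for weak solutions}\label{s:schauder}

\begin{proof}[Proof of Theorem \ref{teo:1}]
Replacing $u$ by $u-\psi$ and $F$ by $F+A\D\psi$ leaves $A\D u+F$ unchanged. So, as before, we may assume that $\psi=0$ and that the sum of the norms on the right of \eqref{eq:c1} is at most $1$.

\smallskip\noindent\emph{Step 1. Subtracting a linear function.}
Let $A_3$ be the lower right $n\times n$ block of $A$ and let $F_y$ be the $y$-component of $F$. Define
\[
b(x):=\big(0,\,-A_3(x,0)^{-1}F_y(x,0)\big)\in\R^{d-n}\times\R^n.
\]
Then $\|b\|_{C^{0,\alpha}}\le c$, and $Ab+F$ has zero $y$-component on $\Sigma_0\cap B_1$. Fix $z_0\in B_{1/2}\setminus\Sigma_0$ and put
\[
v(z):=u(z)-b(x_0)\cdot z,\qquad\tilde F(z):=\big(A(z)-A(\bar z)\big)b(x_0)+F(z)-F(\bar z).
\]
The function $b(x_0)\cdot z$ vanishes on $\Sigma_0$, and the constant vector $A(\bar z)b(x_0)+F(\bar z)$ has zero $y$-component. By Remark \ref{R:subtract}, $v$ solves \eqref{eq:1} with zero trace and with $\tilde F$ in place of $F$. Moreover,
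\begin{equation}\label{eq:Ftilde}
\tilde F(\bar z)=0,\qquad[\tilde F]_{C^{0,\alpha}(B_1)}\le c.
\end{equation}

\smallskip\noindent\emph{Step 2. Decay and conclusion.}
Let $\beta:=1+\alpha$. The assumptions on $\alpha$ say that $\beta<s$ and $\beta\le2-d/p$. By \eqref{eq:Ftilde},
\[
\|\tilde F\|_{L^{2,a}(B_\rho(\bar z))}\le c\rho^{N/2+\alpha}=c\rho^{N/2+\beta-1}\qquad\text{for }\rho\le1/4,
\]
so Lemma \ref{lem:rescale} applies to $v$ with $K=c$. Again by \eqref{eq:Ftilde}, the field $G=\delta^{-\alpha}W\tilde F^*$ satisfies $\|G\|_{C^{0,\alpha}(B_{1/2})}\le c$. Theorem \ref{teo:interior} ii) gives $\|V\|_{C^{1,\alpha}(B_{1/4})}\le c$, and therefore
\[
|u(z_0)|\le c,\qquad|\D u(z_0)-b(x_0)|\le c\,\delta^\alpha,\qquad[\D u]_{C^{0,\alpha}(B_{\delta/4}(z_0))}\le c.
\]
Since $z_0$ is arbitrary, Lemma \ref{lem:patch} applies to $\Psi(z):=\D u(z)-b(x)$. Thus the weak gradient of $u\in H^1(B_{1/2})$ has a representative with $C^{0,\alpha}(B_{1/2})$ norm at most $c$, which equals $b$ on $\Sigma_0\cap B_{1/2}$. It follows that $u\in C^{1,\alpha}(B_{1/2})$ and that \eqref{eq:c1} holds. By the definition of $b$, the identity $\D u=b$ on $\Sigma_0\cap B_{1/2}$ is exactly \eqref{eq:BC}.
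\end{proof}

\end{document}
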